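\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sv}{\mathfrak{sv}}
\newcommand{\tsv}{\mathfrak{tsv}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Oh}{\widehat{\mathcal{O}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\eop}{\hfill$\Box$}

\begin{document}

\begin{center}
{\Large\bf The cohomology of the Schr\"odinger-Virasoro algebra:\\[3pt] from local cocycles to the miniversal deformation}

\medskip Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Roger and Unterberger showed that the Schr\"odinger-Virasoro algebra $\sv$ and its twisted form $\tsv$ have three independent infinitesimal deformations given by differential operators. We compute the adjoint cohomology of both algebras in every degree, with no locality or continuity assumption on the cochains. Its Poincar\'e series is $(1+t)/(1-2t+2t^2-2t^3)$, whereas local cochains only give $(1+t)^3$. In particular there is exactly one further infinitesimal deformation. We determine the obstructions and write down the miniversal deformation; its base is the union of a three-dimensional space and a plane meeting along a line. The main tool expresses the homology of a Lie algebra of modes as a twisted Hochschild homology.
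\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

A symmetry algebra met in physics is seldom isolated. The Galilei algebra, for instance, deforms into the Poincar\'e algebra, and the mass of a particle enters through one of its central extensions. Both facts are recorded by Lie algebra cohomology. For an algebra spanned by the modes of finitely many fields on the circle, one customarily computes with {\it local} cochains, that is, with multidifferential operators. A Lie bracket need not be local, however, and the deformations of the abstract Lie algebra are governed by the complex of {\it all} cochains.

We study this complex for the algebra introduced by Henkel \cite{Hen} in statistical physics. For $\lambda,\mu\in\C$, let $\sv_{\lambda,\mu}$ be the complex Lie algebra with basis $L_n$ $(n\in\Z)$, $Y_n$ $(n\in\mu+\Z)$, $M_n$ $(n\in2\mu+\Z)$ and non-zero brackets
\begin{equation}\label{sv}
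\begin{aligned}
{[L_m,L_n]}&=(n-m)L_{m+n}, & [L_m,Y_n]&=\Big(n-\frac{1+\lambda}{2}m\Big)Y_{m+n},\\
[L_m,M_n]&=(n-\lambda m)M_{m+n},\quad & [Y_m,Y_n]&=(n-m)M_{m+n}.
\end{aligned}
\end{equation}
Up to a change of sign of the generators, the {\it Schr\"odinger-Virasoro algebra} is $\sv=\sv_{0,1/2}$, and its twisted form is $\tsv=\sv_{0,0}$. The $L_n$ span the Witt algebra $\W$.

Roger and Unterberger proved that the local part of the deformation theory of $\sv$ and $\tsv$ is three-dimensional \cite[Theorem 5.1 and paragraph 5.4]{RU}. They also integrated their three cocycles to a family of brackets \cite[Theorem 5.5]{RU}. Central extensions and derivations in the family (\ref{sv}) were studied further in \cite{LS,WLX}. In higher degrees, the closest work is that of Wu and Luo \cite{WL}. They computed the cohomology with trivial coefficients of the associated conformal algebra, which is again a local theory. To our knowledge, the unrestricted adjoint cohomology has not been determined in any degree $\ge2$.

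From now on cochains are arbitrary alternating multilinear maps, unless otherwise stated.

{\bf Main Theorem.} {\it Let $\g=\sv$ or $\tsv$.
\begin{enumerate}
\item One has
\[
\sum_{n\ge0}\dim H^n(\g,\g)\,t^n=\frac{1+t}{1-2t+2t^2-2t^3}=1+3t+4t^2+4t^3+6t^4+12t^5+20t^6+\cdots
\]
\item The corresponding series for local cochains is $(1+t)^3$.
\item The miniversal deformation of $\g$ has base $\C[[s_1,s_2,s_3,s_4]]/(s_1s_4,\,s_2s_4)$, and is given by formulas (\ref{family}) below.
\end{enumerate}}

Theorem 5.1 of \cite{RU} gives the coefficient of $t^2$ in point 2, and the family of \cite{RU} is the component $s_4=0$ in point 3. We also obtain the Poincar\'e series of $\sv_{\lambda,\mu}$ for every $\mu$ when $\lambda=0$ or $\lambda\notin\Q$. For the remaining $\lambda$ we prove finite-dimensionality in each degree, but give no closed formula.

The passage from formal to global cohomology follows the diagonal filtration of Gelfand and Fuks \cite{Fuk}, and the work of Haefliger \cite{Hae} and Bott and Segal \cite{BS} on continuous cochains. Hennion and Kapranov \cite{HK} showed that on an affine variety this filtration accounts for all algebraic cochains. They deduced the cohomology with trivial coefficients of the Lie algebra of regular vector fields. Our Theorem 1.1 is an analogue of their theorem for algebras of modes, and the strategy of completing along diagonals is theirs. On $\C^*$ it can be carried out directly, without factorization algebras, and in a form which allows coefficients and non-integer indices. For vector fields with coefficients in tensor modules, the local theory is treated in \cite{BD}.

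The article is organized as follows.

In Section 1 we state the comparison with Hochschild homology and derive from it a formula for Poincar\'e series. The comparison is proved in Section 2.

In Section 3 we apply it to the algebras (\ref{sv}), which gives points 1 and 2.

Section 4 deals with obstructions and proves point 3.

\section{Lie algebras of modes and Hochschild homology}

\subsection{The comparison theorem}

Let $\Gamma$ be a free abelian group of finite rank, whose elements are called {\it charges}, and let $c\mapsto\mu_c$ be a homomorphism $\Gamma\to\C$. Let $V=\bigoplus_cV_c$ be a finite-dimensional $\Gamma$-graded space.

{\bf Definition 1.1.} {\it A Lie algebra of modes is a Lie algebra structure on
\[
\g=\bigoplus_cV_c\otimes z^{\mu_c}\C[z,z^{-1}],\qquad v_m:=v\otimes z^m,
\]
with the following two properties.
\begin{enumerate}
\item[(i)] $[v_m,v'_n]=P(v,v';m,n)_{m+n}$, where $P$ is bilinear in $v,v'$, polynomial in $m,n$, and adds charges.
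\item[(ii)] There is an element $L\in V_0$ such that $[L_0,v_n]=nv_n$ for all $v_n$.
\end{enumerate}}

We call $m$ the {\it index} of $v_m$. The algebra $\sv_{\lambda,\mu}$ is an example, with $L,Y,M$ of charges $0,1,2$ and $\mu_c=c\mu$.

Antisymmetry and the Jacobi identity are polynomial identities for $P$. Hence
\[
[v\varphi,v'\psi]=P(v,v';\partial_{x_1},\partial_{x_2})\,\varphi(x_1)\psi(x_2)\big|_{x_1=x_2=x}
\]
defines a Lie bracket on $\f=V[[x]]$, for which $\mathrm{ad}\,L=d/dx$. This is the completed annihilation algebra of \cite{BKV}.

Let $U$ be the span of the Taylor coefficients, viewed as linear forms on $\f$. A coefficient of $V_c[[x]]$ is given charge $c$. Let $(A,d)$, with $A=\Lambda U$, be the Chevalley-Eilenberg algebra, and let $\bar A$ be its part of positive degree. Write $\tau$ for the derivation of $A$ extending the transpose of $d/dx$, and $\iota$ for the contraction with $L$. Cartan's formula reads
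\begin{equation}\label{cartan}
d\iota+\iota d=-\tau .
\end{equation}

{\bf Definition 1.2.} {\it A model of $\g$ is a $\Gamma$-graded differential subalgebra $B\subset\bar A$, without unit and concentrated in degrees $\ge2$, whose inclusion is a quasi-isomorphism.}

Models exist. Indeed $d$ is injective on $U$, because $d/dx$ is onto. So one may take all of $A^{\ge3}$ together with a $\Gamma$-graded complement of $dU$ in $A^2$.

{\bf Definition 1.3.} {\it Let $\sigma$ act on $B_c$ by $e^{2\pi i\mu_c}$. The twisted Hochschild complex is
\[
\CH(B)=\bigoplus_{n\ge0}(\C\oplus B)\otimes B^{\otimes n},\qquad \deg(b_0\otimes\cdots\otimes b_n)=\sum_j\deg b_j-n .
\]
It is the total complex for $d$ and $\sum_{j=0}^n(-1)^jd_j$. Here $d_j$ multiplies $b_j$ and $b_{j+1}$ if $j<n$, and
\[
d_n(b_0\otimes\cdots\otimes b_n)=\pm\,\sigma(b_n)b_0\otimes b_1\otimes\cdots\otimes b_{n-1}
\]
with the Koszul sign.}

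{\bf Theorem 1.1.} {\it Let $\g$ be a Lie algebra of modes and $B$ a model of $\g$. For every $n\ge0$ and every charge $c$,
\[
H_n(\g,\C)_c\simeq\big(H^n(\CH(B))_c\big)^* .
\]}

The proof is the object of Section 2.

{\bf Remark.} For $\g=\W$ one may take $B$ one-dimensional, in degree $3$. The theorem then gives $\dim H_n(\W,\C)=1$ for $n\ne1$ and $H_1(\W,\C)=0$, a special case of \cite{HK}.

\subsection{Cohomology with coefficients}

In this paragraph $\g$ has $\Gamma=\Z$ and $\mu_c=c\mu$. A {\it module of modes} is a $\g$-module $E$ such that $\g\ltimes E$, with $E$ abelian, is a Lie algebra of modes with the same $L$. The adjoint module is one.

The graded dual $E'$ is spanned by the forms $v^*_n$ with $\langle v_n^*,v_m\rangle=\langle v^*,v\rangle\delta_{m+n,0}$. It is again a module of modes, with opposite charges. We give $\g\ltimes E'$ a second charge, called the {\it level}, equal to $0$ on $\g$ and to $1$ on $E'$. The level does not contribute to $\mu_c$.

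{\bf Lemma 1.2.} {\it The space $H^n(\g,E)$ is computed by the cochains which preserve the total index. It is dual to the level one part of $H_{n+1}(\g\ltimes E',\C)$.}

{\bf Proof.} Write a cochain as $\varphi=\sum_a\varphi_a$, where $\varphi_a$ shifts the total index by $a$. This sum is finite on each argument. The action of $L_0$ is null-homotopic, by contraction with $L_0$. It is invertible on the direct summand $\{\varphi_0=0\}$, with inverse $\sum_a a^{-1}\varphi_a$, so this summand is acyclic.

The eigenspaces of $L_0$ in $E$ are finite-dimensional. Hence the index-preserving cochains form the dual of the index zero part of the chain complex $\Lambda^\bullet\g\otimes E'$. The other parts of this chain complex are acyclic, again by the action of $L_0$. Finally $\Lambda^n\g\otimes E'$ is the level one part of $\Lambda^{n+1}(\g\ltimes E')$. \eop

For a series $\Phi(t,u)$, let $[\Phi]_\mu$ be obtained by replacing $u^c$ by $1$ if $c\mu\in\Z$, and by $0$ otherwise.

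{\bf Corollary 1.3.} {\it Let $A$ be the algebra attached to $\g\ltimes E'$. For $j=0,1$, suppose that the cohomology of $\bar A$ in level $j$ is represented isomorphically by a finite-dimensional space of cocycles $B_j$, graded by degree and charge. Suppose also that $B_0B_0=B_0B_1=0$. Let $b_j(t,u)$ be the generating function of $B_j$, with $t$ marking the degree and $u$ the charge. Then
\begin{equation}\label{series}
\sum_n\dim H^n(\g,E)\,t^n=\left[\frac{(1+t)\,t^{-2}\,b_1(t,u)}{1-t^{-1}b_0(t,u)}\right]_\mu .
\end{equation}}

{\bf Proof.} The sum $B$ of $B_0$, $B_1$ and the part of $A$ of level $\ge2$ is a model. In levels $0$ and $1$ of $\CH(B)$, the differential $d$ vanishes, and so does any product of two factors from $B$. Apart from the constants, these levels therefore split into two-term complexes
\begin{equation}\label{twoterm}
1\otimes B^{\otimes n}\ \xrightarrow{\ 1-\varrho\ }\ B\otimes B^{\otimes(n-1)},\qquad \varrho=(-1)^{n-1}d_n,\quad n\ge1 .
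\end{equation}
Identify both terms with $B^{\otimes n}$. Then $\varrho^n=e^{2\pi ic\mu}$ in total charge $c$.

In level one, $\varrho$ permutes cyclically the $n$ possible positions of the factor $B_1$. So the kernel of $1-\varrho$ is isomorphic to the part of $B_1\otimes B_0^{\otimes(n-1)}$ where $c\mu\in\Z$. Its series is $[t^{-n}b_1b_0^{n-1}]_\mu$. The cokernel has the same dimensions, one degree higher. Sum over $n$, and apply Theorem 1.1 and Lemma 1.2. \eop

\section{Proof of the comparison theorem}

The case $n=0$ is clear. Fix a total charge $c$ and an integer $k$. We shall construct a complex which computes both sides of Theorem 1.1 for $1\le n<k$. Its elements may be thought of as Taylor expansions of chains of $\g$ at no more than $k$ moving points of $\C^*$.

\subsection{Complexes attached to finite sets}

A {\it charged set} is a non-empty finite set $I$ with charges $c(i)\in\Gamma$ of sum $c$. A morphism $s:I\to J$ is a surjection such that $c(j)=\sum_{s(i)=j}c(i)$. An {\it $r$-flag} is a sequence $I_0\to\cdots\to I_r$ of non-bijective morphisms with $|I_0|\le k$. Necessarily $r<k$.

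A {\it system} $T$ assigns a complex $T(s)$ to each morphism $s$. It is equipped with chain maps $T(s)\to T(ss')$ and $T(s)\to T(s''s)$, which are functorial and commute with each other. An $r$-cochain $a$ assigns to each $r$-flag, with composite $s$, an element of $T(s)$, compatibly with isomorphisms of flags. Put
\[
(\delta a)(I_0\to\cdots\to I_{r+1})=\sum_{j=0}^{r+1}(-1)^ja(I_0\to\cdots\widehat{I_j}\cdots\to I_{r+1}),
\]
where the first and last terms are transported by the structure maps of $T$. Let $K(T)$ be the total complex. This is a variant of the standard cochain complex of a category \cite{BW}.

The $r$-cochains form a product of spaces of invariants of finite groups, and $r$ is bounded. Hence {\it a morphism of systems which is a quasi-isomorphism for each $s$ induces a quasi-isomorphism on $K$.}

For a charged set $J$, consider the twisted de Rham complex
\[
\Omega^J=\bigotimes_{j\in J}w_j^{\mu_{c(j)}}\C[w_j,w_j^{-1}]\otimes\Lambda(\theta_j),\qquad\theta_j=\frac{dw_j}{w_j}.
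\]
Morphisms of charged sets act on it by identifying variables. If $R$ is a $\Gamma$-graded, graded-commutative algebra, put $R^I=\bigotimes_{i\in I}R_{c(i)}$. Morphisms act on it by multiplying factors.

If moreover $R$ is a differential algebra over $\Lambda(\theta)$, with $\deg\theta=1$, we obtain a system
\[
T_R(s)=\Hom_{\Lambda(\theta_i,\,i\in I)}(R^I,\Omega^J)\qquad(s:I\to J),
\]
where $\theta_i$ acts on $\Omega^J$ as $\theta_{s(i)}$. We use two such algebras:
\[
R=(\Lambda(\theta)\otimes\bar A,\ d+\theta\tau),\qquad R'=(\Lambda(\theta)\otimes B,\ d).
\]
Thus $T_{R'}(s)$ is the ordinary complex $\Hom(B^I,\Omega^J)$. As a graded space, $T_R(s)=\Hom(\bar A^I,\Omega^J)$. Its differential is the sum of the signed transpose of $d$ and of
\[
\nabla\varphi=d_{\rm dR}\varphi-\sum_{i\in I}\theta_{s(i)}\,\varphi\circ\tau_i ,
\]
where $\tau_i$ is $\tau$ acting on the $i$-th factor.

\subsection{Formal neighbourhoods of the diagonals}

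{\bf Proposition 2.1.} {\it For $1\le n<k$ one has $H^{-n}(K(T_R))\simeq H_n(\g,\C)_c$.}

We need two lemmas. Fix $q\ge1$ and charges $c_1,\ldots,c_q$ of sum $c$. The space
\[
\mathcal O=z_1^{\mu_{c_1}}\cdots z_q^{\mu_{c_q}}\,\C[z_1^{\pm1},\ldots,z_q^{\pm1}]
\]
is a free module of rank one over the coordinate ring of $(\C^*)^q$. Let $\Oh_Z$ be its completion along a Zariski closed set $Z$.

Order the partitions of $\{1,\ldots,q\}$ so that $\pi\le\pi'$ if $\pi'$ is coarser. The blocks of $\pi$ form a charged set, also written $\pi$. Let $\Delta_\pi\subset(\C^*)^q$ be the diagonal on which the coordinates in each block are equal.

{\bf Lemma 2.2.} {\it The complex $\Omega^\pi[[x_1,\ldots,x_q]]$, with differential
\begin{equation}\label{nabla}
\sum_{j\in\pi}\theta_j\Big(w_j\partial_{w_j}-\sum_{l\in j}\partial_{x_l}\Big),
\end{equation}
has cohomology only in degree $0$. The substitution $z_l=w_je^{x_l}$ $(l\in j)$ identifies this cohomology with $\Oh_{\Delta_\pi}$, compatibly with coarsening of $\pi$.}

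{\bf Proof.} Choose an element $l(j)$ in each block $j$. Take as variables $u_j=x_{l(j)}$, and $y_l=x_l-u_j$ for the other $l\in j$. Then $\sum_{l\in j}\partial_{x_l}=\partial_{u_j}$. The automorphism $\exp(\sum_ju_jw_j\partial_{w_j})$ conjugates (\ref{nabla}) to $-\sum_j\theta_j\partial_{u_j}$.

By the formal Poincar\'e lemma there is no higher cohomology. The cocycles of degree $0$ are the power series in the $y_l$ whose coefficients are twisted Laurent polynomials in the $w_je^{u_j}$. Since $w_je^{u_j}=z_{l(j)}$ and $e^{y_l}=z_l/z_{l(j)}$, these series are exactly the elements of $\Oh_{\Delta_\pi}$. Compatibility with coarsening holds on $\mathcal O$, hence on the completions by continuity. \eop

{\bf Lemma 2.3.} {\it Let $\Pi$ be a non-empty set of partitions, closed under coarsening, and let $Z(\Pi)=\bigcup_{\pi\in\Pi}\Delta_\pi$. The complex
\[
C^r(\Pi)=\prod_{\pi_0<\cdots<\pi_r\ {\rm in}\ \Pi}\Oh_{\Delta_{\pi_r}},
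\]
with the alternating differential, is a resolution of $\Oh_{Z(\Pi)}$.}

{\bf Proof.} If $\Pi$ has a least element, inserting it at the beginning of a chain gives a contracting homotopy of the augmented complex.

Otherwise we argue by induction on $|\Pi|$. Choose a minimal $\pi\in\Pi$, and put $\Pi_1=\{\pi'\ge\pi\}$ and $\Pi_2=\Pi\setminus\{\pi\}$. These two sets and their intersection are non-empty, closed under coarsening, and smaller than $\Pi$. Every chain lies in $\Pi_1$ or in $\Pi_2$, so the sequence
\[
0\to C(\Pi)\to C(\Pi_1)\oplus C(\Pi_2)\to C(\Pi_1\cap\Pi_2)\to0
\]
is exact. Put $Z_j=Z(\Pi_j)$. Since $\Delta_{\pi'}\cap\Delta_{\pi''}=\Delta_{\pi'\vee\pi''}$, one has $Z(\Pi_1\cap\Pi_2)=Z_1\cap Z_2$. By the long exact sequence, it remains to check the exactness of
\[
0\to\Oh_{Z_1\cup Z_2}\to\Oh_{Z_1}\oplus\Oh_{Z_2}\to\Oh_{Z_1\cap Z_2}\to0 .
\]

This is the Mayer-Vietoris sequence for completions (see \cite{Har}); we recall the argument. If $\mathfrak a,\mathfrak b$ are the ideals of $Z_1,Z_2$, the sequences
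\[
0\to\mathcal O/(\mathfrak a^N\cap\mathfrak b^N)\to\mathcal O/\mathfrak a^N\oplus\mathcal O/\mathfrak b^N\to\mathcal O/(\mathfrak a^N+\mathfrak b^N)\to0
\]
are exact and have surjective transition maps. So their inverse limit is exact. The ideals $\mathfrak a^N+\mathfrak b^N$ are cofinal with the powers of $\mathfrak a+\mathfrak b$. By the Artin-Rees lemma, the ideals $\mathfrak a^N\cap\mathfrak b^N$ are cofinal with the powers of $\mathfrak{ab}$. \eop

{\bf Proof of Proposition 2.1.} Decompose $K(T_R)$ into rows, according to the degree $q\ge1$ in $\bar A^I$. The operators $\nabla$ and $\delta$ preserve each row, and the transpose of $d$ lowers $q$ by one.

Since $\bar A=\Lambda^{\ge1}U$, the degree $q$ part of $\bar A^I$ is the space of skew $S_q$-coinvariants of
\[
\bigoplus_{c_1,\ldots,c_q}\ \bigoplus_{e:\{1,\ldots,q\}\to I}U_{c_1}\otimes\cdots\otimes U_{c_q},
\]
where $e$ runs over the morphisms of charged sets. This description is natural in $I$. Moreover
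\[
\Hom(U_{c_1}\otimes\cdots\otimes U_{c_q},\Omega^J)=V_{c_1}\otimes\cdots\otimes V_{c_q}\otimes\Omega^J[[x_1,\ldots,x_q]].
\]
A flag together with a morphism $e:\{1,\ldots,q\}\to I_0$ has no non-trivial automorphism. Its isomorphism class is a chain $\pi_0<\cdots<\pi_r$ in the set $\Pi_{q,k}$ of partitions with at most $k$ blocks. The $q$-th row is therefore the space of skew $S_q$-invariants in
\[
\bigoplus_{c_1,\ldots,c_q}V_{c_1}\otimes\cdots\otimes V_{c_q}\otimes\prod_{\pi_0<\cdots<\pi_r\ {\rm in}\ \Pi_{q,k}}\Omega^{\pi_r}[[x_1,\ldots,x_q]],
\]
and $\nabla$ becomes (\ref{nabla}). By Lemmas 2.2 and 2.3, the cohomology of this row is concentrated in $r=0$ and form degree $0$. There it equals
\[
D_q=\Big(\bigoplus_{c_1,\ldots,c_q}V_{c_1}\otimes\cdots\otimes V_{c_q}\otimes\Oh_{Z(\Pi_{q,k})}\Big)^{\rm skew}.
\]
Both $r$ and the form degree are at most $k$. So the inclusion of the subcomplex $D_\bullet$ in $K(T_R)$, with $D_q$ in degree $-q$, is a quasi-isomorphism.

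For $q\le k$ one has $Z(\Pi_{q,k})=(\C^*)^q$, hence $D_q=(\Lambda^q\g)_c$. It remains to identify the differential. For $w$ in the universal cover of $\C^*$, the map
\[
\mathrm{jet}_w:\g\to\f,\qquad v_m\mapsto w^m\,v\,e^{mx},
\]
is a Lie algebra homomorphism. By Lemma 2.2, a chain $y\in(\Lambda^q\g)_c$ corresponds to the $0$-cochain whose value at $I$ is
\[
\bigotimes_{i\in I}a_i\ \longmapsto\ \Big\langle\bigwedge_{i\in I}\mathrm{jet}_{w_i}^*a_i,\ y\Big\rangle .
\]
Each $\mathrm{jet}_w^*$ commutes with $d$. So, up to sign, the transpose of $d$ corresponds to the Chevalley-Eilenberg boundary of $y$. \eop

\subsection{Removing the connection}

{\bf Proposition 2.4.} {\it The complexes $K(T_R)$ and $K(T_{R'})$ are quasi-isomorphic.}

{\bf Proof.} Define a $\Lambda(\theta)$-linear map $R'\to R$ by $b\mapsto b-\theta\,\iota b$. It preserves charges. It takes values in $R$, because $B$ lies in degrees $\ge2$ and so $\iota B\subset\bar A$. It is multiplicative, because $\theta\iota$ is an even derivation and $\theta^2=0$. By (\ref{cartan}),
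\[
(d+\theta\tau)(b-\theta\iota b)=db+\theta(\tau+d\iota)b=db-\theta\iota\,db ,
\]
so it is a chain map.

We thus get a morphism of systems $T_R\to T_{R'}$. Filter both sides by the form degree; the filtrations are finite. On the associated graded complexes the morphism is the restriction along $B^I\subset\bar A^I$, which is a quasi-isomorphism by the K\"unneth formula. The result follows from paragraph 2.1. \eop

\subsection{Integration over tori}

The last step adapts the description of Hochschild homology by functors on finite sets (see \cite{Pir}).

{\bf Proposition 2.5.} {\it For $1\le n<k$, the space $H^{-n}(K(T_{R'}))$ is dual to $H^n(\CH(B))_c$.}

{\bf Proof.} Parametrize the torus $(S^1)^J$ by $w_j=e^{2\pi it_j}$ with $0\le t_j\le1$, and put $w_j^m=e^{2\pi imt_j}$. The torus has one $p$-simplex for each map $e:J\to\{0,\ldots,p\}$ whose image contains $1,\ldots,p$, namely
\[
t_j=u_{e(j)},\qquad 0=u_0\le u_1\le\cdots\le u_p\le1 .
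\]
Let $N^p(J)$ be the space of functions on these simplices. The faces $u_1=0$, $u_l=u_{l+1}$ and $u_p=1$ merge the labels $(0,1)$, $(l,l+1)$ and $(p,0)$ respectively. In the coboundary of $N(J)$, we multiply the last face by $e^{2\pi i\mu_{c'}}$, where $c'$ is the total charge of $e^{-1}(p)$.

With this convention, $N(J)$ is the cellular cochain complex of the rank one local system with monodromies $e^{2\pi i\mu_{c(j)}}$. Integration is a chain map $\Omega^J\to N(J)$, natural in $J$.

This map is a quasi-isomorphism. Indeed, $\Omega^J$ embeds in the smooth de Rham complex of the local system. Both are acyclic unless all the $\mu_{c(j)}$ are integers, and in that case both have cohomology $\Lambda(\theta_j,\,j\in J)$. The claim then follows from de Rham's theorem. So we may replace $T_{R'}$ by the system $\Hom(B^I,N(J))$.

A map $e$ as above is a morphism from $J$ to a charged set $Q$ whose underlying set is $\{0,\ldots,p\}$ or $\{1,\ldots,p\}$. Hence $N^p=\prod_QG_Q$, where $G_Q(J)$ is the space of functions on the morphisms $J\to Q$. Only the $Q$ with $|Q|\le k$ contribute to $K$.

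For such a $Q$, an $r$-cochain of the system $\Hom(B^I,G_Q(J))$ assigns an element of $(B^{I_0})^*$ to each sequence $I_0\to\cdots\to I_r\to Q$. The last arrow may be bijective or not. This presents the $\delta$-complex as a mapping cone. The last term of $\delta$ maps the components in degree $r$ with non-bijective last arrow isomorphically onto the components in degree $r+1$ with bijective last arrow. Only the sequence $I_0=Q$ is left over. So the $\delta$-cohomology is $(B^Q)^*$, placed in $r=0$.

As $r$ and $p$ are bounded, $K(T_{R'})$ is quasi-isomorphic to the resulting complex $\prod_{|Q|\le k}(B^Q)^*$. The two kinds of sets $Q$ give the charge $c$ parts of $B\otimes B^{\otimes p}$ and $1\otimes B^{\otimes p}$. The faces listed above give the maps $d_0,\ldots,d_p$ of Definition 1.3. We have thus obtained the dual of the subcomplex of $\CH(B)_c$ spanned by the tensors with at least one and at most $k$ factors in $B$.

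A tensor with $l$ factors in $B$ has degree at least $l$. So this subcomplex coincides with $\CH(B)_c$ in degrees $1,\ldots,k$. \eop

Since $k$ is arbitrary, Propositions 2.1, 2.4 and 2.5 prove Theorem 1.1.

\section{Cohomology of $\sv$ and $\tsv$ in all degrees}

\subsection{The adjoint cohomology}

{\bf Theorem 3.1.} {\it Let $\g=\sv_{\lambda,\mu}$ and $h(t)=\sum_n\dim H^n(\g,\g)\,t^n$.
\begin{enumerate}
\item Every $H^n(\g,\g)$ is finite-dimensional.
\item If $\lambda=0$, then
\[
h(t)=\left[\frac{(1+t)(u^{-2}+t)}{1-t-(u^4+u^6)t^4}\right]_\mu .
\]
\item If $\lambda\notin\Q$, then $h(t)=t(1+t)/(1-t)$.
\end{enumerate}}

For $\sv$ and $\tsv$ one has $2\mu\in\Z$, so one simply puts $u=1$ in point 2. Since
\[
1-t-2t^4=(1+t)(1-2t+2t^2-2t^3),
\]
this gives point 1 of the Main Theorem.

We first describe the algebra $A$ attached to $\g\ltimes\g'$. The dual fields $L^*,Y^*,M^*$ have charges $0,-1,-2$. Transposing (\ref{sv}) gives
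\begin{align*}
[L_m,L^*_n]&=(n+2m)L^*_{m+n},& [L_m,Y^*_n]&=\Big(n+\frac{3+\lambda}2m\Big)Y^*_{m+n},\\
[L_m,M^*_n]&=(n+(1+\lambda)m)M^*_{m+n},& [Y_m,M^*_n]&=(n+2m)Y^*_{m+n}.
\end{align*}
The only other non-zero brackets with a dual field are $[Y,Y^*]$ and $[M,M^*]$. They take values in the span of the $L^*_n$ and will not be needed.

The operator $\mathrm{ad}(Lx)$ is diagonal on the monomials of $\f$. We call its eigenvalues {\it weights}, and give each dual generator of $A$ the same weight $(k\ge0)$:
\[
\begin{array}{l|cccccc}
\text{monomial}&Lx^k&Yx^k&Mx^k&L^*x^k&Y^*x^k&M^*x^k\\ \hline
\text{generator}&\xi_k&\eta_k&\zeta_k&\bar\xi_k&\bar\eta_k&\bar\zeta_k\\
\text{weight}&k-1&k-\frac{1+\lambda}2&k-\lambda&k+2&k+\frac{3+\lambda}2&k+1+\lambda
\end{array}
\]
By Cartan's formula for $Lx$, the inclusion of the weight zero subalgebra $A_{[0]}\subset A$ is a quasi-isomorphism.

Put $D=-d$, so that $D\varphi(X,X')=\varphi([X,X'])$ for $\varphi\in U$. Then $D\xi_1=2\xi_0\xi_2$. For any other generator $\varphi$, of weight $w$, one has $D\varphi=w\,\xi_1\varphi+D'\varphi$, where $D'\varphi$ does not contain $\xi_1$. Reading off Taylor coefficients gives
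\begin{equation}\label{D}
\begin{aligned}
D'\xi_0&=0,& D'\xi_2&=3\xi_0\xi_3,\\
D'\eta_0&=\xi_0\eta_1,& D'\eta_1&=2\xi_0\eta_2-(1+\lambda)\xi_2\eta_0,\\
D'\zeta_0&=\xi_0\zeta_1+\eta_0\eta_1,\quad& D'\zeta_1&=2\xi_0\zeta_2+2\eta_0\eta_2-2\lambda\xi_2\zeta_0,\\
D'\bar\zeta_0&=\xi_0\bar\zeta_1,& D'\bar\eta_0&=\xi_0\bar\eta_1+\eta_0\bar\zeta_1+2\eta_1\bar\zeta_0 .
\end{aligned}
\end{equation}
The weight zero monomials without $\xi_1$ span a subcomplex $A_{\rm rel}$, on which $D=D'$. One has $A_{[0]}=A_{\rm rel}\oplus\xi_1A_{\rm rel}$. We abbreviate
\[
\zeta=\zeta_0,\quad e=\xi_0\xi_2,\quad a=\xi_0\zeta_1,\quad b=\eta_0\eta_1,\quad g=\xi_0\eta_0\eta_2,\quad p=\xi_0\bar\zeta_0,\quad r=\xi_0\eta_0\bar\eta_0 .
\]

{\bf Lemma 3.2.} {\it Let $\lambda=0$. A basis of the cohomology of $\bar A$ is given by $\xi_1e$, by the four cocycles
\[
\zeta eb,\qquad\zeta ab,\qquad p,\qquad r-2\zeta p,
\]
and by the products of these four with $\xi_1$.}

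The level zero part, in degrees $3,5,5,6,6$, was found by Wu and Luo \cite{WL}. We need in addition the level one part and the form of the representatives.

{\bf Proof.} The only generators of negative weight are $\xi_0$ and $\eta_0$, of weights $-1$ and $-\frac12$. The generators of weight zero are $\xi_1$ and $\zeta$. Hence $A_{\rm rel}$ has as a basis the ten monomials
\[
1,\ e,\ a,\ b,\ g,\ eb,\ ab,\ p,\ r,\ bp
\]
and their products with $\zeta$. By (\ref{D}), the non-zero differentials of basis elements are
\begin{gather*}
Da=-2g,\qquad Db=2g,\qquad D\zeta=a+b,\qquad D(\zeta e)=eb,\\
D(\zeta a)=ab+2\zeta g,\qquad D(\zeta b)=ab-2\zeta g,\\
Dr=2bp,\qquad D(\zeta p)=bp,\qquad D(\zeta r)=-2\zeta bp .
\end{gather*}
So $H(A_{\rm rel})$ has the basis $1,\ e,\ \zeta eb,\ \zeta ab,\ p,\ r-2\zeta p$.

The quotient $A_{[0]}/A_{\rm rel}$ is a shifted copy of $A_{\rm rel}$, and the connecting homomorphism is the multiplication by $D\xi_1=2e$. It sends $1$ to $2e$. It kills the other five cocycles, since they are divisible by $\xi_0$. The lemma follows. \eop

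{\bf Proof of Theorem 3.1.}

1. Only finitely many generators have a weight with real part below a given bound, so $A_{[0]}$ is finite-dimensional. The construction following Definition 1.2, performed inside $A_{[0]}$, gives a finite-dimensional model $B$. Then $\CH(B)$ is finite-dimensional in each degree. Apply Theorem 1.1 and Lemma 1.2.

2. The nine cocycles of Lemma 3.2 are divisible by $\xi_0$, so all their products vanish. Corollary 1.3 applies with
\begin{equation}\label{b01}
b_0=t^3+(u^4+u^6)\,t^5(1+t),\qquad b_1=t^2(1+t)(u^{-2}+t).
\end{equation}
Since $1-t^{-1}b_0=(1+t)\big(1-t-(u^4+u^6)t^4\big)$, formula (\ref{series}) gives the result.

3. A monomial of charge $c$ has its weight in $-c\lambda/2+\frac12\Z$. So $A_{[0]}$ has charge zero. By the table, $A_{\rm rel}$ is then spanned by $1,e$ in level zero, and by $r,\zeta p,bp$ in level one. The relations $Dr=2bp$ and $D(\zeta p)=bp$ hold for every $\lambda$. As in Lemma 3.2 we get the representatives $\xi_1e$, $r-2\zeta p$ and $\xi_1(r-2\zeta p)$. Corollary 1.3 applies with $b_0=t^3$ and $b_1=t^3(1+t)$. \eop

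{\bf Remarks.}
\begin{enumerate}
\item For $\g=E=\W$, every monomial of level one has weight at least $1$, so $b_1=0$. Therefore $H^n(\W,\W)=0$ {\it for all $n$}. For arbitrary cochains this was known for $n\le3$; see \cite{ES} and the references there.

\item The level zero part of (\ref{twoterm}) gives the cohomology of $\sv$ and $\tsv$ with trivial coefficients. Let $X$ be a graded space with series $t^2+2t^4+2t^5$. Let $\gamma_n(t)$ be the series of the invariants in $X^{\otimes n}$ of the cyclic group, acting with Koszul signs. Then
\[
\sum_n\dim H^n(\g,\C)\,t^n=1+(1+t)\sum_{n\ge1}\gamma_n(t)=1+t^2+t^3+3t^4+5t^5+5t^6+\cdots
\]
The partial sum $1+(1+t)\gamma_1(t)$ is the series of the reduced conformal cohomology found in \cite{WL}.

\item For $\lambda=-3$, the element $y=\xi_0\eta_0$ is a cocycle of charge $1$. The tensor $1\otimes y\otimes y$, of degree $2$, is a Hochschild cycle exactly when $e^{2\pi i\mu}=-1$. This agrees with \cite[Proposition 5.9]{RU}, where a non-local central extension appears at $\lambda=-3$ for half-integer indices only.
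\end{enumerate}

\subsection{About local cochains}

A cochain is local if it is a multidifferential operator with Laurent polynomial coefficients. Equivalently, it is a finite sum of cochains which shift the total index by a constant and depend polynomially on the indices.

{\bf Proposition 3.3.} {\it For $\g=\sv$ or $\tsv$, the local cohomology with adjoint coefficients has Poincar\'e series $(1+t)^3$.}

{\bf Proof.} We use the exact sequence relating the basic and reduced complexes of \cite{BKV}. As in Lemma 1.2, it suffices to consider the local cochains preserving the total index. These are the linear forms on the index zero part of $\Lambda^n\g\otimes\g'$ which are polynomial in the indices.

Let $A^{(1)}$ be the level one part of $A$. The map $\mathrm{jet}_1^*$ identifies it with the polynomial forms on the whole of $\Lambda^\bullet\g\otimes\g'$. Under this map, $\tau$ becomes the multiplication by the sum of the indices. In charge $c$ this sum can vanish only if $c\mu\in\Z$, and it then vanishes on a Zariski dense subset of a hyperplane. Our complex is therefore the part of $A^{(1)}/\tau A^{(1)}$ with $c\mu\in\Z$, with degrees lowered by one.

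Now $\tau$ is injective on $A^{(1)}$, and null-homotopic by (\ref{cartan}). The long exact sequence gives the series $[(t^{-1}+t^{-2})b_1]_\mu$. By (\ref{b01}) this equals $(1+t)^3$. \eop

In particular, no non-zero class of degree $n\ge4$ has a local representative. Yet $\dim H^n(\g,\g)$ grows like a constant times $x_0^n$, where $x_0\approx1.544$ is the real root of $x^3-2x^2+2x-2$.

\section{The miniversal deformation}

In this section $\g=\sv$ or $\tsv$.

\subsection{A four-parameter bracket}

Consider the following $2$-cochains, whose unwritten components are zero or fixed by antisymmetry:
\begin{align*}
c_1(L_m,Y_n)&=-\tfrac m2Y_{m+n},& c_1(L_m,M_n)&=-mM_{m+n},\\
c_2(L_m,Y_n)&=Y_{m+n},& c_2(L_m,M_n)&=2M_{m+n},\\
c_3(L_m,L_n)&=(n-m)M_{m+n},& c_4(L_m,L_n)&=(m^3-m)\,\delta_{m+n,0}\,M_0 .
\end{align*}
The first three are the cocycles of \cite{RU}. The fourth is the Virasoro cocycle with values in the central element $M_0$. As a cocycle of vector fields with values in functions it is classical \cite{Fuk}. It is not a differential operator.

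The bracket $[\ ,\ ]_s=[\ ,\ ]+\sum_is_ic_i$ reads
\begin{equation}\label{family}
\begin{aligned}
{[L_m,L_n]_s}&=(n-m)(L_{m+n}+s_3M_{m+n})+s_4(m^3-m)\delta_{m+n,0}M_0,\\
[L_m,Y_n]_s&=\big(n-\tfrac{1+s_1}2m+s_2\big)Y_{m+n},\\
[L_m,M_n]_s&=(n-s_1m+2s_2)M_{m+n},\\
[Y_m,Y_n]_s&=(n-m)M_{m+n}.
\end{aligned}
\end{equation}

We use the following existence theorem \cite{Sch,FF}. Suppose that $N=\dim H^2(\g,\g)$ is finite, and let $\m$ be the maximal ideal of $S=\C[[s_1,\ldots,s_N]]$. Then $\g$ has a {\it miniversal} formal deformation over a ring $S/\mathfrak a$ with $\mathfrak a\subset\m^2$. This means that every formal deformation is induced from it, up to equivalence, by a local homomorphism which is unique to first order.

{\bf Theorem 4.1.} {\it The classes of $c_1,c_2,c_3,c_4$ form a basis of $H^2(\g,\g)$. Formulas (\ref{family}) define a Lie bracket over $\C[[s_1,s_2,s_3,s_4]]/(s_1s_4,s_2s_4)$, and this is the miniversal deformation of $\g$.}

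{\bf Remark.} Along the $s_4$-axis one obtains the Virasoro extension of $\g$, with its central generator identified with a multiple of the mass $M_0$. The theorem says that this is compatible with the deformation $c_3$, and with neither $c_1$ nor $c_2$.

\subsection{Computation of the obstructions}

The complex $C^\bullet(\g,\g)$ splits according to the amount by which a cochain raises the charge. The summand raising it by $2$ is $C^\bullet(\W,\F_0)$, where $\F_0=\langle M_n\rangle$. The product $M_mM_n=M_{m+n}$ gives a cup product on this summand. Define $1$-cocycles by
\[
\alpha(L_n)=M_n,\qquad\beta(L_n)=nM_n,
\]
so that $c_3=\alpha\wedge\beta$.

{\bf Lemma 4.2.} {\it The Jacobiator $\sum_{\rm cycl}[X,[X',X'']_s]_s$ of (\ref{family}) is the $3$-cochain
\[
2s_2s_4\ \alpha\wedge c_4-s_1s_4\ \beta\wedge c_4 .
\]}

{\bf Proof.} For $s_3=s_4=0$ we have the brackets (\ref{sv}) with shifted indices, which satisfy the Jacobi identity. The $M_n$ commute with all the $Y$'s and $M$'s. Hence $s_3$ and $s_4$ only affect the triples $(L_l,L_m,L_n)$.

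On such a triple, the terms containing $s_3$ are combinations of the cyclic sums of $n-m$, $l(n-m)$ and $n^2-m^2$. These sums vanish. The terms $s_4c_4(L_l,[L_m,L_n])$ cancel by the Virasoro cocycle identity. What remains is
\[
s_4\sum_{\rm cycl}(2s_2-s_1l)(m^3-m)\,\delta_{m+n,0}\,M_l ,
\]
which is the stated cochain. \eop

There are no linear terms in $s$, so the $c_i$ are cocycles.

{\bf Lemma 4.3.} {\it
\begin{enumerate}
\item The classes of $c_1,\ldots,c_4$ are linearly independent in $H^2(\g,\g)$.
\item The classes of $\alpha\wedge c_4$ and $\beta\wedge c_4$ are linearly independent in $H^3(\g,\g)$.
\end{enumerate}}

{\bf Proof.} By Lemma 1.2 we may work with cochains preserving the total index. On these, the contraction $\iota_0$ with $L_0$ anticommutes with $d$, so it acts on cohomology.

1. The pairs $c_1,c_2$ and $c_3,c_4$ lie in different summands, and may be treated separately.

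Suppose that $xc_1+yc_2=d\varphi$. We may take $\varphi$ to preserve the charge, so that $\varphi(L_n)=a_nL_n$ and $\varphi(Y_n)=a'_nY_n$. The $(L,L)$ component gives $a_{m+n}=a_m+a_n$ for $m\ne n$, whence $a_n=na_1$. After subtracting $a_1\,\mathrm{ad}\,L_0$ we may assume $a_n=0$. The $(L,Y)$ component then reads
\[
\big(n-\tfrac m2\big)(a'_n-a'_{m+n})=y-\tfrac m2x .
\]
Taking $m=0$ gives $y=0$. Taking $m=2n\neq0$ gives $x=0$.

Next, $\iota_0c_3=\beta$ and $\iota_0c_4=0$. The cocycle $\beta$ is not a coboundary, since $dM_0=0$. So it suffices to show that $c_4$ is not a coboundary. If $c_4=d\varphi$ with $\varphi(L_n)=\varphi_nM_n$, then
\[
n\varphi_n-m\varphi_m-(n-m)\varphi_{m+n}=(m^3-m)\,\delta_{m+n,0}.
\]
Put $\psi_m=\varphi_m+\varphi_{-m}-2\varphi_0$. The case $n=-m$ gives $\psi_m=1-m^2$ for $m\ne0$. The cases $(m,n)=\pm(1,2)$ give $2\psi_2=\psi_1+\psi_3$. This reads $-6=-8$, a contradiction.

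2. One has $\iota_0(\alpha\wedge c_4)=c_4$ and $\iota_0(\beta\wedge c_4)=0$. By point 1, it suffices to show that $\beta\wedge c_4$ is not a coboundary.

Let $E=\F_0\otimes\C[\varepsilon]/(\varepsilon^2)$, with the action $L_m\cdot M_n=(n+\varepsilon m)M_{m+n}$. It is a module of modes over $\W$. The connecting homomorphism of
\[
0\to\F_0\to E\to\F_0\to0
\]
is the cup product with $\beta$.

We apply Corollary 1.3 to $\W$ with coefficients in $\F_0$ and in $E$, taking all charges equal to zero. For $E$, weights are understood as generalized eigenvalues; Cartan's formula still reduces the computation to weight zero. In both cases $b_0=t^3$. In level one, the weight zero cochains are the $\xi_0\chi$ and $\xi_1\xi_0\chi$, where $\chi$ runs over the constant Taylor coefficients of the dual module.

For $\F_0$, the space of such $\chi$ is a line and the differential is zero. For $E$ it is a plane, and the differential $\xi_0\chi\mapsto\pm\xi_1\xi_0\,\varepsilon\chi$ has rank one. So $b_1=t^2+t^3$ in both cases, and all representatives are divisible by $\xi_0$. It follows that $H^n(\W,\F_0)$ and $H^n(\W,E)$ have the same dimension $h_n$, with $h_0=1$ and $h_n=2$ for $n\ge1$.

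Let $\rho_n$ be the rank of the product with $\beta$ on $H^n(\W,\F_0)$, with $\rho_{-1}=0$. The long exact sequence gives $h_n=(h_n-\rho_{n-1})+(h_n-\rho_n)$. Hence $\rho_n=1$ for all $n\ge0$. Now $c_3,c_4$ is a basis of $H^2(\W,\F_0)$, and $\beta\wedge c_3=0$. Since $\rho_2=1$, the class of $\beta\wedge c_4$ is non-zero. \eop

{\bf Proof of Theorem 4.1.} By Theorem 3.1, $\dim H^2(\g,\g)=4$. So the first assertion follows from Lemma 4.3.

Let $\mathfrak b=(s_1s_4,s_2s_4)\subset S$. By Lemma 4.2, formulas (\ref{family}) define a deformation over $S/\mathfrak b$. It is induced from the miniversal one by a homomorphism $S/\mathfrak a\to S/\mathfrak b$. This homomorphism is an isomorphism to first order, because the $c_i$ form a basis. After a change of coordinates in the source, we may therefore assume that $\mathfrak a\subset\mathfrak b$ and that it is the natural projection.

Up to equivalence, the miniversal bracket over $S/(\mathfrak a+\m^3)$ is then
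\[
[\ ,\ ]+\sum_is_ic_i+\kappa,\qquad\kappa\in C^2(\g,\g)\otimes\m^2/(\mathfrak a+\m^3).
\]
By Lemma 4.2, its Jacobi identity reads
\[
d\kappa+2s_2s_4\ \alpha\wedge c_4-s_1s_4\ \beta\wedge c_4=0 .
\]
Pass to cohomology classes. By Lemma 4.3, both $s_1s_4$ and $s_2s_4$ lie in $\mathfrak a+\m^3$. Hence $\mathfrak b=\mathfrak a+(\mathfrak b\cap\m^3)$. As $\mathfrak b$ is generated by quadratic forms, $\mathfrak b\cap\m^3=\m\mathfrak b$. Nakayama's lemma gives $\mathfrak a=\mathfrak b$. \eop

\end{document}
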